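# The largest re-entrant conductance of a diffusive proximity superconductor

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how large the re-entrant conductance peak of a diffusive normal metal (N) in contact with a superconductor (S) can be made by shaping the sample. The non-linear Usadel equation is treated in an arbitrary geometry, with transparent contacts and at energies far below the gap. If the cross-section varies by a factor $\Lambda$, the largest zero-temperature differential conductance is $G_N[\frac29\ln\Lambda+\frac14\ln\ln\Lambda+O(1)]$, where $G_N$ is the normal-state conductance. A wire with a ninth-power taper reaches this value. At finite temperature we obtain the leading term as an explicit function of $\Lambda$ and $eV/k_BT$. The linearized theory misses this growth, since it stays below $1.83\,G_N$ for every shape.

## 1. Introduction

A diffusive metal in good contact with a superconductor conducts better than in its normal state, except at the Fermi level. Its conductance therefore goes through a maximum and returns to $G_N$ as voltage and temperature are lowered. Charlat et al. [1] observed this re-entrance, which had been predicted in Refs. [2–4], and described it with the linearized Usadel equation. For a uniform wire they found a spectral conductance peak of $1.15\,G_N$ at about five times the Thouless energy.

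The non-linear equation was solved for wires, loops and T-shaped samples in Refs. [5,6]. It confirms the value 1.15 for the uniform wire. Later studies treated chaotic cavities [7] and resistive interfaces [8,9]. A much higher peak is known at the gap edge of S [2,6], where it comes from the singular spectrum of the superconductor. These calculations all start from a given sample. To our knowledge, the largest peak that geometry alone can produce has not been determined.

Here we solve this problem for a large section contrast $\Lambda$. At zero temperature,

$$
\sup_{\text{shape},\,V}\ \frac{1}{G_N}\frac{dI}{dV}=\frac29\ln\Lambda+\frac14\ln\ln\Lambda+O(1). \tag{1}
$$

The upper bound covers bulk samples, films and networks. The lower bound comes from an explicit wire. We also find how temperature cuts off the growth.

Some of the tools come from the theory of the Gelfand equation $-\nabla^2b=\lambda e^b$. Its stable solutions in a ball become singular from dimension ten onwards [10]. They can be estimated by inserting functions of $b$ in the stability inequality [11], and the threshold is set by Hardy's inequality [12]. The Usadel angle is complex and oscillates, so those results do not apply directly. We will see that the positivity of the density of states takes the place of stability.

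## 2. A quasiclassical description of an arbitrary sample

Let us consider a connected conductor with conductivity $\sigma_N$, diffusion coefficient $D$ and resistance $R_N=1/G_N$. It has transparent contacts with one S and one N reservoir, and its other walls are insulating. The gap and the phase-breaking length are taken as infinite. There is no magnetic field and no interaction in N.

The pairing angle $\theta=a+ib$ obeys [5,6,13]

$$
\nabla^2\theta+ik\sin\theta=0,\qquad k=k_1+ik_2=\frac{2\epsilon}{\hbar D}, \tag{2}
$$

with $\theta=\pi/2$ on S, $\theta=0$ on N and zero normal derivative on the walls. The local conductivity is $\sigma_N\cosh^2b$. The spectral and differential conductances are thus

$$
g(\epsilon)=\min_f\ \sigma_N\!\int\cosh^2b\,|\nabla f|^2d^3r,\qquad
G(V,T)=\int g(\epsilon)P(\epsilon-eV)\,d\epsilon . \tag{3}
$$

Here $f=0$ on S, $f=1$ on N, and $P(\epsilon)=[4k_BT\cosh^2(\epsilon/2k_BT)]^{-1}$. One has $g\ge G_N$, with equality at $\epsilon=0$, where $\theta$ is real.

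As usual, $\theta$ is the retarded solution. At each energy it is bounded and has a square-integrable gradient. It is analytic for $\mathrm{Im}\,\epsilon>0$ and continuous up to the real axis. It satisfies $|a|\le\pi/2$, so that the density of states $\cos a\cosh b$ is non-negative. Our upper bounds hold for every solution with these properties. For wires, existence and uniqueness are proved in Section 6.

The geometry enters through the normal-state potential $\varphi$, which is harmonic and equals 0 on S and 1 on N. From now on, an integral written without a differential runs over the sample with the measure $\sigma_NR_N\,d^3r$. We define

$$
\langle f\rangle=\int f\,|\nabla\varphi|^2,\qquad f_s=\frac1s\langle f\,\mathbf 1_{\varphi<s}\rangle\quad(0<s\le1).
$$

The same current crosses every equipotential, so $\varphi$ is uniformly distributed on $[0,1]$ in this average. Thus $f_s$ is the mean of $f$ over the fraction $s$ of the resistance closest to S. If $f$ is constant on each contact, Green's formula gives

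$$
\int\psi(\varphi)\nabla\varphi\cdot\nabla f=\psi(1)f|_{\rm N}-\psi(0)f|_{\rm S}-\langle\psi'(\varphi)f\rangle . \tag{4}
$$

The local section is the total normal-state current divided by its density, $A=1/(\sigma_NR_N|\nabla\varphi|)$. We define the contrast by

$$
\Lambda=\frac{A_+}{A_-},\qquad A_+^2=\sup_s\frac{\mathrm{Vol}\{\varphi<s\}}{\sigma_NR_N\,s},\qquad \frac1{A_-}=\sup_s\,(1/A)_s . \tag{5}
$$

Jensen's inequality gives $\Lambda\ge1$. In a wire, $A$ is the actual section and $\Lambda\le A_{\max}/A_{\min}$. The averages in Eq. 5 keep the definition useful in samples with dead ends, where the current vanishes.

We can now state the results. For $V>0$, put $\ell=\ln\Lambda$, $W=\ln(1+eV/2k_BT)$ and

$$
\Gamma=\min_{0\le\beta\le1/2}\frac{\beta^2\ell+(1-2\beta)W}{1+\beta^2/2}
=\begin{cases}\ell+\frac W2-\sqrt{\ell^2-\ell W+\frac94W^2},& W\le\frac49\ell,\\[3pt] \frac29\ell,& W\ge\frac49\ell .\end{cases} \tag{6}
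$$

At $T=0$ this means $\Gamma=2\ell/9$. The letter $C$ denotes numerical constants, independent of the sample, $V$ and $T$.

**(i)** *Every sample satisfies*

$$
G/G_N\le W+8\qquad\text{and}\qquad G/G_N\le\Gamma+\tfrac14\ln(1+\Gamma)+C. \tag{7}
$$

**(ii)** *For any $\Lambda\ge1$, $V>0$ and $T\ge0$, there is a wire with $A_{\max}/A_{\min}\le\Lambda$ such that*

$$
G/G_N\ge\begin{cases}\Gamma-\ln\ln(3+\Gamma)-C,&T>0,\\ \Gamma+\frac14\ln(1+\Gamma)-C,&T=0.\end{cases} \tag{8}
$$

Together these give Eq. 1, both for all samples of contrast at most $\Lambda$ and for wires of section ratio at most $\Lambda$.

## 3. Local constraints on the pair amplitude

We use the notations

$$
u=\cos a,\qquad t=\tanh b,\qquad c=\ln\cosh b,\qquad \mathbf q=\nabla b/\cosh b .
$$

The real and imaginary parts of Eq. 2 are

$$
\nabla^2a=\cosh b\,(k_2\sin a+k_1ut),\qquad \nabla^2b=\cosh b\,(k_2ut-k_1\sin a). \tag{9}
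$$

Let $U=k_1\sin a\sinh b$. For $k_2\ge0$, Eq. 9 implies

$$
-\nabla^2u\ge Uu,\qquad \nabla^2c\ge|\mathbf q|^2-U. \tag{10}
$$

In particular, $u>0$ inside the sample by the strong maximum principle.

Take a function $\eta$ vanishing on S. We multiply the first inequality by $\eta^2/(u+\nu)$, integrate by parts and let $\nu\to0^+$. This is the usual ground-state substitution. Since $\nabla u\cdot\nabla[\eta^2/(u+\nu)]\le|\nabla\eta|^2$, it gives $\int U\eta^2\le\int|\nabla\eta|^2$. The second inequality then yields

$$
\int\left(\eta^2|\mathbf q|^2+\nabla\eta^2\cdot\nabla c\right)\le\int|\nabla\eta|^2 . \tag{11}
$$

There is no boundary term on N, where $\nabla u=\nabla c=0$. Eq. 11 holds at every energy in the closed upper half-plane.

To treat the temperature, we need finer relations at the complex energy

$$
z=eV+2ik_BT,\qquad \tau=k_2/k_1=2k_BT/eV .
$$

Let us introduce

$$
n=\ln\frac{1+\tau}{u+\tau},\qquad \mathbf p=\frac{\nabla a}{u+\tau},\qquad \rho=c+n .
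$$

Then $0\le n\le W$ and $|\nabla n|\le|\mathbf p|$. The function $\rho$ equals $W$ on S, and it vanishes on N together with its gradient. Eq. 9 gives

$$
\nabla^2\rho=(1+\tau u)|\mathbf p|^2+|\mathbf q|^2+\Sigma,\qquad
\Sigma=\frac{k_2\cosh b}{u+\tau}\left[\sin^2a+u^2t^2-t\sin a+\tau ut^2\right].
$$

The bracket is non-negative, because $\sin^2a+u^2t^2=\sin^2a+t^2-t^2\sin^2a\ge|t\sin a|$. Hence

$$
\nabla^2\rho\ge|\mathbf p|^2\ge|\nabla n|^2 . \tag{12}
$$

A second relation keeps track of the size of $k_1$. We have

$$
\nabla\cdot(t\mathbf p)=\frac{t\nabla^2a}{u+\tau}+t\sin a\,|\mathbf p|^2+\frac{\mathbf p\cdot\mathbf q}{\cosh b},
$$

$$
\Sigma+\frac{t\nabla^2a}{u+\tau}=\frac{k_1\cosh b}{u+\tau}\left[\tau(\sin^2a+u^2t^2)+(1+\tau^2)ut^2\right]\ge k_1t^2\cosh b .
$$

The gradient terms in $\nabla^2\rho+\nabla\cdot(t\mathbf p)$ form a non-negative quadratic form, since $1-|t|\ge1/(4\cosh^2b)$. As $t^2\cosh b\ge e^c-1$, we obtain

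$$
k_1(e^c-1)\le\nabla^2\rho+\nabla\cdot(t\mathbf p). \tag{13}
$$

No sign was assumed for $a$ or $b$. These relations therefore remain valid where the pair amplitude oscillates.

## 4. The conductance enhancement

At a real energy, let us insert the trial function $f=\varphi\,(1-\tanh|b|)$ in Eq. 3. It satisfies

$$
\cosh^2b\,|\nabla f|^2=e^{-2|b|}|\nabla\varphi|^2+\varphi^2|\mathbf q|^2-\nabla\varphi^2\cdot\nabla(|b|-c).
$$

By Eq. 4, the last term contributes $2\langle|b|-c\rangle$. Eq. 11 with $\eta=\varphi$ gives $\int\varphi^2|\mathbf q|^2\le1+2\langle c\rangle$. Therefore

$$
g(\epsilon)/G_N\le2+2\langle|b(\epsilon)|\rangle . \tag{14}
$$

We now take the thermal average. Since $\cosh^2x\ge1+x^2$,

$$
P(\epsilon-eV)\le\frac\pi2\,\Pi(\epsilon),\qquad \Pi(\epsilon)=\frac{\mathrm{Im}\,z}{\pi|\epsilon-z|^2}.
$$

An analytic function with a bounded real part belongs to the Hardy class $H^2$ of the disc onto which the half-plane is mapped. Its square is then reproduced by the Poisson kernel $\Pi$ [14]. At each point of the sample we thus have $\int\Pi\,[\theta(\epsilon)-\theta(z)]^2d\epsilon=0$.

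It follows that $a$ and $b$ have the same variance under $\Pi$, and this variance is at most $\pi^2/4$. Consequently

$$
\int P(\epsilon-eV)\,|b(\epsilon)-b(z)|\,d\epsilon\le(\pi/2)^{3/2}<2 .
$$

Using $|b|\le c+\ln2$, Eq. 14 becomes

$$
G(V,T)/G_N\le8+2\langle c(z)\rangle . \tag{15}
$$

By Eq. 12, $\rho$ is subharmonic, so $c\le\rho\le W(1-\varphi)$. Hence $2\langle c(z)\rangle\le W$, which proves the first bound in Eq. 7.

## 5. The role of the geometry

We now prove the second bound in Eq. 7, working at the energy $z$. We may assume $\tau\le1$, since otherwise the first bound gives $G<9G_N$. With the dimensionless energy $K=|k|(\sigma_NR_NA_+)^2$, Eq. 5 implies

$$
|k|\int\mathbf 1_{\varphi<s}\le Ks,\qquad |\nabla\varphi|_s\le\Lambda\sqrt{|k|/K}. \tag{16}
$$

We will show that $c$ is of order one near S, that it grows at most logarithmically with $\varphi$, and that the narrowest section limits its final value.

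**Near the superconductor.** Fix $0<h\le1$ and put

$$
\chi=\min(\varphi/h,1),\qquad w=1-\chi^2,\qquad m=1/\cosh b,\qquad J=\int|\nabla b|^2 .
$$

We use Eq. 11 with $\eta^2=c+\chi^2$. Since $t^2\le2c$, we have $|\nabla\eta|^2\le\frac12|\nabla b|^2+|\nabla\chi|^2$. Also $w-c\le w(1-c)\le wm$. This gives

$$
\int\left(\tfrac12-wm^3\right)|\nabla b|^2\le\frac1h+\int t\,\nabla w\cdot\nabla b .
$$

Next we multiply $\nabla^2b$ by $wtm$ and integrate. Using $|\nabla^2b|\le|k|\cosh b$ and Eq. 16, we find

$$
\int w(2m^3-m)|\nabla b|^2\le Kh-\int tm\,\nabla w\cdot\nabla b .
$$

We add the two inequalities. On the left, $\frac12+w(m^3-m)\ge\frac12-\frac2{3\sqrt3}>\frac19$. Since $\int|\nabla w|^2=4/(3h)$, the result is $J/9\le1/h+Kh+\sqrt{4J/(3h)}$. Moreover, Eq. 4 with $\psi=\max(1-\varphi/h,0)$ gives $c_h^2\le hJ/3$. Thus

$$
3c_h^2\le hJ\le C(1+Kh^2). \tag{17}
$$

This estimate holds throughout the closed upper half-plane.

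**Growth along the sample.** For a weight $\omega(\varphi)$ with $\omega(0)=\omega'(0)=0$, Eq. 4 gives

$$
\int\omega\nabla^2\rho=\langle\omega''c\rangle+\langle\omega''n\rangle,\qquad
\langle\omega''n\rangle=-\int\omega'\,\nabla\varphi\cdot\nabla n . \tag{18}
$$

Let $\Omega_s(x)=x^2/2s$ for $x\le s$, and $\Omega_s(x)=x-s/2$ for $x\ge s$. For $h\le s/2$ we choose

$$
\omega=\Omega_h-\Omega_s,\qquad \zeta=\min(x^2/s^2,1),\qquad \tilde\omega=\omega-\frac{s\zeta}8,\qquad E=s\int\zeta\,\nabla^2\rho\ge0 .
$$

One has $\omega\ge x^2/2s$ on $[0,h]$, $\omega\ge x/4$ on $[h,s]$ and $\omega\ge s/4$ on $[s,1]$. Hence $\tilde\omega\ge\omega/2$ everywhere.

On $[0,h]$ this gives $\omega'^2/\tilde\omega\le4/h$. On $[h,s]$ we have $0\le\omega'\le1$ and $\tilde\omega=x-h/2-5x^2/8s\ge x/8$, so that $1/\tilde\omega\le1/x+4h/x^2+5/s$. Beyond $s$, $\omega'$ vanishes. Therefore

$$
\int_0^1\frac{\omega'^2}{\tilde\omega}\,dx\le\ln\frac sh+13 .
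$$

For $0\le\beta\le1/2$, Eq. 18 can be written as

$$
c_s-c_h+\frac E8=(1-2\beta)(n_h-n_s)-\int\left(\tilde\omega\,\nabla^2\rho+2\beta\omega'\,\nabla\varphi\cdot\nabla n\right).
$$

We use Eq. 12 and complete the square in $\nabla n$. This yields

$$
c_s+\frac E8\le c_h+(1-2\beta)W+\beta^2\left(\ln\frac sh+13\right). \tag{19}
$$

**Limitation by the narrowest section.** We multiply Eq. 13 by $s\zeta$ and integrate, using $t=0$ on the contacts. Since $\int_0^1(\zeta'^2/\zeta)\,dx=4/s$, Eq. 12 and the Cauchy–Schwarz inequality give

$$
sk_1\int\zeta\,(e^c-1)\le E+2\sqrt E\le2E+1 .
$$

Where $\nabla\varphi\ne0$, define $Z=|\nabla\varphi|/(s\sqrt{k_1})$ and $Y=\zeta(e^c-1)/Z^2$. We have just shown that $Y_s\le2E+1$, and Eq. 16 gives $Z_s\le2\Lambda/(s\sqrt K)$.

Now $e^c\le(1+Y)(1+Z)^2/\zeta$ and $(\ln\zeta)_s=-2$. Jensen's inequality therefore leads to

$$
c_s\le\ln(1+E)+2\ln\left(1+\frac{2\Lambda}{s\sqrt K}\right)+C . \tag{20}
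$$

**Combination of the estimates.** We claim that, for every $s$,

$$
c_s\le\Gamma+C. \tag{21}
$$

If $s\sqrt K\le2$, Eq. 17 with $h=s$ gives $c_s\le C$.

If $s\sqrt K\ge\Lambda$, we use Eq. 19 with $h=s/2$ and $\beta=1/2$. Since $c_{s/2}\le2c_s$, it gives $E\le8c_s+C$. Eq. 20 then reads $c_s\le\ln(1+c_s)+C$, and again $c_s\le C$.

In the remaining case, put $h=K^{-1/2}$ and $X=\ln(s/h)$. Eq. 17 gives $c_h\le C$, and Eq. 20 gives

$$
X\le\ell-\tfrac12c_s+\tfrac12\ln(1+E)+C .
$$

We insert this in Eq. 19. The term $\frac12\beta^2\ln(1+E)$ is at most $E/8$, so

$$
(1+\beta^2/2)\,c_s\le\beta^2\ell+(1-2\beta)W+C .
$$

Minimizing over $\beta$ proves Eq. 21.

It remains to pass from $c_s$ to $\langle c\rangle$. For $s\le1/4$, we use Eq. 18 with the non-negative weight $\omega=\Omega_s-(1-s)x^2$. The function $\psi=\max(\omega',0)$ vanishes at both ends and satisfies $\psi'\ge\omega''$. Since $n\ge0$, Eqs. 4 and 12 give

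$$
2(1-s)\langle c\rangle-c_s\le-\int\left(\psi\,\nabla\varphi\cdot\nabla n+\omega|\nabla n|^2\right)\le\frac14\int_0^1\frac{\psi^2}\omega\,dx .
$$

The interval $[0,s]$ contributes at most 2 to the last integral. On the rest of the support of $\psi$ we have $\psi^2\le\omega'$, and $\omega$ increases from at least $s/4$ to at most $1/3$. Hence

$$
2(1-s)\langle c\rangle\le c_s+\tfrac14\ln(1/s)+1 . \tag{22}
$$

With $s=1/(4+\Gamma)$, Eqs. 15, 21 and 22 give the second bound in Eq. 7. The case $T=0$ follows from Eq. 14 by letting $z\to eV$ in the bound on $\langle c\rangle$. This completes the proof of (i).

## 6. Re-entrance in a tapered wire

In a quasi-one-dimensional wire with continuous section $A>0$, we take $x=\varphi$ as the coordinate. Eq. 2 becomes

$$
\theta''+ik(\sigma_NR_NA)^2\sin\theta=0 .
$$

Let us first show that it has exactly one solution with $|a|\le\pi/2$ at each energy with $\mathrm{Im}\,\epsilon\ge0$.

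For any such solution, Eq. 10 and Hopf's lemma give $u>0$ on $(0,1]$ and $u'(0)>0$. The condition $|a|\le\pi/2$ therefore survives small $C^1$ perturbations with the same boundary values.

Suppose that $\xi$ solves the equation linearized about this solution and vanishes at both ends. Since $\mathrm{Re}(ik\cos\theta)\le U$, Eq. 10 implies

$$
0\ge\int_0^1\left(|\xi'|^2+\frac{u''}u|\xi|^2\right)dx=\int_0^1u^2\,|(\xi/u)'|^2dx .
$$

Thus $\xi/u$ is constant, and its value at $x=1$ shows that $\xi=0$. By the implicit function theorem, each solution continues uniquely and analytically to nearby energies.

Eq. 17 with $h=1$ bounds $b$, and hence $\theta''$, on bounded sets of energies. The solutions over a compact set of energies therefore form a compact set. Their number is thus finite and locally constant, and it equals one at $\epsilon=0$. In particular, any solution that we construct with $|a|\le\pi/2$ is the retarded one.

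**The profile.** Choose $0<\beta\le1/2$ and $X>0$, and put

$$
\mu=\beta(1-\beta),\qquad B=\mu X,\qquad y_0=e^{-X},\qquad y=y_0+(1-y_0)x .
$$

We assume $B\ge11$ and define

$$
b_0(y)=\mu\ln\frac y{y_0}-B\,\frac{y-y_0}{1-y_0},\qquad \kappa(y)=\frac{\mu}{y^2\cosh b_0}. \tag{23}
$$

The function $b_0$ is concave and vanishes at both ends. Given an energy $\epsilon_0$, we take a wire of section $A\propto\sqrt\kappa$ and length element $\sqrt{\hbar D\kappa/2\epsilon_0}\;dy$.

To bound its section ratio, note that

$$
y_0^2\le y^2\cosh b_0\le e^{B+By_0}\,y^{2+\mu}e^{-By}\le e^BB^{-2-\mu}.
$$

The last step follows by maximizing over $y$ and using $By_0\le1/(4e)$. Therefore

$$
\ln(A_{\max}/A_{\min})\le X+\tfrac12B-(1+\tfrac12\mu)\ln B . \tag{24}
$$

**The solution.** With $\lambda=\epsilon/\epsilon_0$ and $\delta=\pi/2-a$, the Usadel equation reads

$$
-b''=\lambda\kappa\cosh b\cos\delta,\qquad -\delta''=\lambda\kappa\sinh b\sin\delta , \tag{25}
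$$

where primes now refer to $y$. The boundary values are $b=\delta=0$ at $y_0$, and $b=0$, $\delta=\pi/2$ at $y=1$. We consider the energy window

$$
1-y_0^\beta\le\lambda\le1. \tag{26}
$$

Put $v=\frac54(y^\beta-y)+y^\beta-y_0^\beta$, so that $0\le v\le9/4$. Let $\mathcal K$ be the closed convex set of continuous pairs $(b,\delta)$ with

$$
\max(0,b_0-v)\le b\le b_0,\qquad 0\le\delta\le\tfrac\pi2\sqrt y .
$$

We insert such a pair in the right-hand sides of Eq. 25 and solve the two linear boundary problems. This defines a continuous compact map. We check that it sends $\mathcal K$ into itself.

The second right-hand side lies between 0 and $\frac\pi8y^{-3/2}=-(\frac\pi2\sqrt y)''$. By the maximum principle, the new $\delta$ obeys the required bounds.

The first right-hand side equals $\mu/y^2=-b_0''$ multiplied by three factors in $[0,1]$. They satisfy

$$
\lambda\ge1-y_0^\beta,\qquad \cos\delta\ge1-\tfrac54y,\qquad \frac{\cosh b}{\cosh b_0}\ge e^{-v}\ge1-v .
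$$

This right-hand side is therefore between 0 and $-b_0''$, and it is at least

$$
\frac\mu{y^2}\left(1-y_0^\beta-\tfrac54y-v\right)=\frac\mu{y^2}\left(1-\tfrac94y^\beta\right)=-(b_0-v)''.
$$

The new $b$ also obeys the required bounds. Schauder's theorem now gives a solution in $\mathcal K$, which is the retarded one by uniqueness.

**The conductance.** This solution has a concave $b$, with

$$
b\ge B(1-y)+\tfrac14\ln y-\tfrac94 .
$$

In particular $b(1/2)\ge(B-5)/2$, so concavity gives $b\ge(B-5)(1-y)$ for $y\ge1/2$. For $y\le1/2$ we have $\cosh^{-2}b\le4e^{5-B}y^{-1/2}$. Hence

$$
\frac{G_N}{g}=\frac1{1-y_0}\int_{y_0}^1\frac{dy}{\cosh^2b}\le\frac1{1-y_0}\left(\frac1{B-5}+6e^{5-B}\right).
$$

Since $y_0\le e^{-4B}$ and $B\ge11$, we conclude that throughout the window of Eq. 26,

$$
g(\epsilon)\ge(B-6)\,G_N . \tag{27}
$$

We can now prove (ii). Only large $\Gamma$ needs attention, since $G\ge G_N$ in any wire.

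At $T=0$ we take $\epsilon_0=eV$, $\beta=1/2$ and $B=\Gamma+\frac14\ln\Gamma$. The right-hand side of Eq. 24 is then $\frac92B-\frac98\ln B\le\frac92\Gamma=\ell$. Eq. 27 gives the second line of Eq. 8.

At $T>0$, put $M=\ln\Gamma$ and $W'=W-\ln(2M)$, which is positive because $W\ge\Gamma$. Let $\Gamma'$ be given by Eq. 6 with $W'$ in place of $W$, so that $\Gamma'\ge\Gamma-\ln(2M)$.

We take $X=\ell-\Gamma'/2$. Eq. 6 then states that $\Gamma'$ is the minimum of $\beta^2X+(1-2\beta)W'$, which is reached at $\beta=\min(1/2,W'/X)$. With this $\beta$ we have $B=\Gamma'$ and $\beta X\le W'$. By Eq. 24, the section ratio is at most $\Lambda$.

Finally, we set $\epsilon_0=eV+Mk_BT$. For $|\epsilon-eV|\le Mk_BT$,

$$
0\le1-\lambda\le M\tau\le2Me^{-W}=e^{-W'}\le y_0^\beta ,
$$

so Eq. 27 applies. These energies carry the thermal weight $\tanh(M/2)\ge1-2/\Gamma$. Thus $G/G_N\ge(1-2/\Gamma)(\Gamma'-6)$, which gives the first line of Eq. 8.

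## 7. Comparison with earlier calculations

In the linearized theory of Ref. [1], $\sin\theta$ is replaced by $\theta$ and the conductivity by $\sigma_N(1+b^2)$. The modulus $|\theta|$ is then subharmonic, so $|\theta|\le\frac\pi2(1-\varphi)$. The trial function $f=\varphi$ gives

$$
g/G_N\le1+\pi^2/12<1.83
$$

in every geometry. Linearization is accurate for a uniform wire [6], but it cannot produce the growth in Eq. 1.

The coefficients in Eq. 1 can be read off the profile. For $y_0\ll y\ll1/B$, Eq. 23 gives $A\propto y^{-1-\mu/2}$, while the distance to the extrapolated apex is $r\propto y^{-\mu/2}$. The taper is therefore

$$
A\propto r^{1+2/\mu}.
$$

The largest value $\mu=1/4$ is Hardy's constant, and it gives $A\propto r^9$. This is the section of a cone in ten dimensions, the threshold found by Joseph and Lundgren [10] for the Gelfand equation. Along this taper, $b\simeq2\ln(1/r)\simeq\frac29\ln(1/A)$ up to constants.

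Thermal smearing favours steeper tapers, with $\beta<1/2$. They produce a lower peak for a given contrast, but the window of Eq. 26 is wider. Eq. 6 describes the best compromise, which moves from $2\ell/9$ at low temperature to $W$ at very large contrast.

The construction also applies to loops like those of Ref. [1]. Let us split the part $\varphi<1/2$ of the wire into two identical thin arms, joined at both ends. Nothing changes at zero flux. At half a flux quantum, the pair amplitude vanishes beyond a symmetric loop [1,5], so that $G\le2G_N$. The amplitude of the $h/2e$ oscillation of $dI/dV$ therefore also satisfies Eq. 8.

## 8. Conclusion

The 15% re-entrance peak is specific to the uniform wire. Within the quasiclassical theory, shaping the metal can raise the peak to any multiple of $G_N$, while the conductance still returns to $G_N$ at zero voltage and temperature. We have determined the optimum over all geometries up to an additive constant at zero temperature. At finite temperature it is $\Gamma G_N$, up to a term of order $G_N\ln(2+\Gamma)$.

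These results are asymptotic, and the constants have not been optimized. They do not fix the best peak height at the moderate contrasts of lithographic samples. They show that a large peak is costly: asymptotically, each additional $G_N$ requires about $e^{9/2}\simeq90$ times more contrast, whatever the shape.

## References

[1] P. Charlat, H. Courtois, Ph. Gandit, D. Mailly, A. F. Volkov and B. Pannetier, *Resistive transport in a mesoscopic proximity superconductor*, arXiv:cond-mat/9609182; see also Phys. Rev. Lett. **77**, 4950 (1996).

[2] S. N. Artemenko, A. F. Volkov and A. V. Zaitsev, Solid State Commun. **30**, 771 (1979).

[3] Yu. V. Nazarov and T. H. Stoof, Phys. Rev. Lett. **76**, 823 (1996).

[4] A. F. Volkov, N. Allsopp and C. J. Lambert, J. Phys.: Condens. Matter **8**, L45 (1996).

[5] A. A. Golubov, F. K. Wilhelm and A. D. Zaikin, Phys. Rev. B **55**, 1123 (1997).

[6] H. Courtois, P. Charlat, Ph. Gandit, D. Mailly and B. Pannetier, *The spectral conductance of a proximity superconductor and the re-entrance effect*, arXiv:cond-mat/9902014.

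[7] A. A. Clerk, P. W. Brouwer and V. Ambegaokar, *Andreev conductance of chaotic and integrable quantum dots*, arXiv:cond-mat/0004342.

[8] Y. Tanaka, A. A. Golubov and S. Kashiwaya, *Theory of charge transport in diffusive normal metal / conventional superconductor point contacts*, arXiv:cond-mat/0212019.

[9] L. Goedegebuur, T. Kokkeler and Y. Tanaka, *Sub-Thouless energy scale in interface-dominated unconventional superconductor junctions*, arXiv:2611.10675.

[10] D. D. Joseph and T. S. Lundgren, Arch. Rational Mech. Anal. **49**, 241 (1973).

[11] M. G. Crandall and P. H. Rabinowitz, Arch. Rational Mech. Anal. **58**, 207 (1975).

[12] H. Brezis and J. L. Vázquez, Rev. Mat. Univ. Complut. Madrid **10**, 443 (1997).

[13] K. D. Usadel, Phys. Rev. Lett. **25**, 507 (1970).

[14] P. L. Duren, *Theory of $H^p$ Spaces* (Academic Press, 1970), Chapters 3 and 4.
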